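\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}[proposition]{Condition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Diffusion Approximation for Controlled\\
Weakly Interacting Finite State Systems}
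\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the rate control problem of Budhiraja and Friedlander for $N$ weakly
interacting finite state particles with simultaneous jumps. Their theorem states
that the value functions converge to that of a diffusion control problem, that the
limit problem has near optimal continuous feedback controls, and that the costs
converge under every continuous feedback. We give a short proof under the same
conditions. It rests on one formula for the cost, which is exact for the diffusion
and holds for the particle system with an error that vanishes uniformly over all
controls. The formula comes from Dynkin's formula and a Gaussian gradient bound, and
the three assertions follow from it by the contraction principle. The proof uses no
tightness, relaxed controls, martingale problem characterizations or parabolic
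regularity theory.

\medskip
\noindent{\bf AMS subject classifications:} Primary 60K35, 93E20; secondary 60J28,
60J70.

\noindent{\bf Keywords:} Diffusion approximations, mean field interaction, rate
control, asymptotic optimality, feedback controls, mild solutions.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider $N$ particles with a common finite state space. They jump, possibly
several at a time, at rates that depend on their empirical measure. An example is
the network of \cite{AFRT}, in which the transfer of a job changes the states of two
servers at once. For large $N$ the empirical measure follows an ordinary differential
equation (ODE), with fluctuations of order $N^{-1/2}$ \cite{Kurtz70,Kurtz71}. A
controller may perturb the jump rates, which are of order $N$, by amounts of order
$\sqrt N$. This leaves the ODE unchanged and adds a drift to the normalized
fluctuations. Over a finite horizon the controller pays a running cost $k_1$ for the
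fluctuations and a running cost $k_2$ for the control.

Budhiraja and Friedlander \cite{BF} formulated this problem and proved that it is
approximated by a control problem for a diffusion. Their result is Theorem
\ref{thm:main} below, and theirs is the only proof of it that we know. It has four
stages. The lower bound comes from tightness of states and relaxed controls and an
identification of the limit points. Costs under a continuous feedback are shown to
converge through a martingale problem. General controls for the diffusion are reduced
to measurable feedbacks by PDE results and the It\^o--Krylov formula. Finally,
measurable feedbacks are approximated by continuous ones, using Lusin's theorem,
Girsanov estimates and another compactness argument.

The goal of this work is to replace the four stages by one formula. In the limit
problem a control $U$ adds a drift $\eta(t,U(t))$ to an Ornstein--Uhlenbeck process.
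Let $Gf(t,x)$ be the expected integral over $[t,T]$ of a function $f$ along the
process without this drift, started from $x$ at time $t$. For smooth $f$, Dynkin's
formula expresses the cost of $U$, with state process $V$, as
\begin{equation}\label{eq:idea}
J(U,v_0)=Gf(0,v_0)+\E\int_0^T D_f(t,V(t),U(t))\,dt,\qquad
D_f=k_1+k_2+\eta\cdot\nabla Gf-f .
\end{equation}
By Taylor's theorem the same formula holds in the $N$-th system, with an error that
tends to zero uniformly over all controls. No second derivative appears in
\eqref{eq:idea}, and a weighted supremum norm of $f$ bounds both $Gf$ and $\nabla Gf$.
Both statements therefore extend to continuous $f$ (Theorem \ref{thm:rep}). The same
bound lets us choose $f$ by the contraction principle (Proposition \ref{prop:fix}).
If we make $D_f$ vanish along a given feedback, we get convergence of its costs
(Theorem \ref{thm:feed}). If we make $\min_u D_f$ vanish, we get the lower bound and
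near optimal continuous feedbacks (Theorem \ref{thm:opt}).

The ingredients have a long history. For the second choice of $f$, the function $Gf$
is a mild solution of the Hamilton--Jacobi--Bellman (HJB) equation, and
\eqref{eq:idea} is the fundamental identity of verification theory. We take from
Cannarsa and Da Prato \cite{CDP} and Gozzi \cite{Gozzi} the idea of constructing such
solutions by Gaussian smoothing and contraction, and of obtaining the identity by
smooth approximation; see also \cite{GR,FG}. Inserting a solution of the limit HJB
equation into the prelimit dynamics is a known route to asymptotic optimality (see
\cite{AMR,BGH,ABC}). The closest of these works is that of Abeille, Bouchard and
Croissant \cite{ABC}. They treat one dimensional jump processes with Lipschitz data,
and derive a rate of convergence from H\"older estimates on the second derivative of
the limit value function. In our setting the costs and feedbacks are only continuous,
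so a classical solution need not exist. The point of the present proof is that none
is needed, because the approximation behind \eqref{eq:idea} is uniform in $N$ and in
the control. For near optimality of smooth feedbacks for nondegenerate diffusions by a
different method, see \cite{PY}.

The remaining sections are arranged as follows. Section \ref{sec:main} gives the
model, the conditions and the theorem. Section \ref{sec:gen} compares the generators,
and Section \ref{sec:rep} proves the cost formula and chooses $f$. Section
\ref{sec:feed} treats feedback controls, and Section \ref{sec:opt} gives the lower
bound and the near optimal feedbacks. No result of \cite{BF} is used.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $M'$ for the transpose of $M$. Fix
$T\in(0,\infty)$ and $d\ge2$, and set
\[
\cls\doteq\Big\{r\in\RR_+^d:\sum_i r_i=1\Big\},\qquad
\cls_N\doteq\cls\cap\tfrac1N\mathbb{Z}^d,\qquad
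\VV\doteq\Big\{x\in\RR^d:\sum_i x_i=0\Big\}.
\]
The gradient $\nabla$ and Hessian $D^2$ are taken in the Euclidean space $\VV$. The
letter $\kappa$ denotes a finite positive constant that may change from line to line.
It never depends on $N$, the control, or the time and space variables.

\section{Problem Formulation and Main Results}\label{sec:main}

This section recalls the setting of \cite{BF}, with two changes of notation. The jump
labels $(k,\nu)$ used there are enumerated as $j=1,\dots,\ell$. Controls in the
$N$-th system are multiplied by $\sqrt N$, so that all controls take values in one
set. Thus our $\Gamma_j^N(r,u)$ is the rate $\Gamma_N^k(r,u/\sqrt N,\nu)$ of
\cite{BF}.

\subsection{Weakly Interacting Jump Markov Process}
The state of the $N$-th system is the empirical measure $\mu_N(t)\in\cls_N$ of the
particles. A jump with label $j$ adds $e_j/N$ to it. Here $e_j\in\VV\cap\mathbb{Z}^d$
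records the net change in the number of particles in each state. The nominal rate of
this jump, divided by $N$, is a Lipschitz function $\Gamma_j:\cls\to\RR_+$. The law of
large numbers limit is the solution $\mu:[0,T]\to\cls$ of
\begin{equation}\label{eq:ode}
\dot\mu(t)=\sum_j\Gamma_j(\mu(t))e_j,\qquad \mu(0)=x_0 .
\end{equation}

\subsection{Controlled System}
The control set $\Lambda\subset\RR^\ell$ is nonempty, compact and convex. The
controlled rates are Borel functions $\Gamma_j^N:\cls_N\times\Lambda\to\RR_+$, and
jumps that would leave $\cls_N$ have rate zero. Let $\cln_1,\dots,\cln_\ell$ be
independent unit rate Poisson processes. Under a $\Lambda$-valued process $U$, the
state started from $x_N\in\cls_N$ satisfies
\begin{equation}\label{eq:state}
\mu_N(t)=x_N+\frac1N\sum_j e_j\,\cln_j(A_j(t)),\qquad
A_j(t)\doteq\int_0^t\Gamma_j^N(\mu_N(s),U(s))\,ds .
\end{equation}
We call $U$ admissible, and write $U\in\cla_N$, if for some filtration $U$ is
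progressively measurable, $\mu_N$ is adapted, and the processes
$M_j\doteq\cln_j(A_j)-A_j$ are martingales with
$\langle M_j,M_{j'}\rangle=1_{\{j=j'\}}A_j$.

Let $V_N\doteq\sqrt N(\mu_N-\mu)$ and $v_N\doteq\sqrt N(x_N-x_0)$. The cost and the
value function are
\[
J_N(U,v_N)\doteq\E\int_0^T\big(k_1(V_N(t))+k_2(U(t))\big)\,dt,\qquad
R_N(v_N)\doteq\inf_{U\in\cla_N}J_N(U,v_N).
\]
The functions $k_1:\RR^d\to\RR_+$ and $k_2:\Lambda\to\RR_+$ are continuous, $k_2$ is
convex, and $k_1(x)\le\kappa(1+|x|^p)$ for some $p>1$.

\subsection{Diffusion Control Problem}
For $r\in\cls_N$, $\xi\in\cls$ and $u\in\Lambda$ put
\[
\delta_j^N(r,\xi,u)\doteq\sqrt N\Big(\frac1N\Gamma_j^N(r,u)-\Gamma_j(\xi)\Big).
\]
The three conditions of \cite{BF} then read as follows.

\begin{condition}\label{con:growth}
There is a $C_1<\infty$ such that
$|\delta_j^N(r,\xi,u)|\le C_1(1+\sqrt N|r-\xi|)$ for all $N,j,r,\xi,u$.
\end{condition}

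\begin{condition}\label{con:drift}
There are bounded functions $h_{1,j}:\cls\to\RR$ and $h_{2,j}:\cls\to\RR^d$ such that,
with $H_j(y,\xi,u)\doteq h_{1,j}(\xi)u_j+h_{2,j}(\xi)\cdot y$, for every $L<\infty$
\[
\omega_N(L)\doteq\sup\big|\delta_j^N(r,\xi,u)-H_j(\sqrt N(r-\xi),\xi,u)\big|\to0
\quad\text{as }N\to\infty .
\]
The supremum is over all $j,r,\xi,u$ with $\sqrt N|r-\xi|\le L$.
\end{condition}

\begin{condition}\label{con:nondeg}
The vectors $e_j$ for which $\inf_{0\le t\le T}\Gamma_j(\mu(t))>0$ span $\VV$.
\end{condition}

Define
\[
\eta(t,u)\doteq\sum_j h_{1,j}(\mu(t))u_je_j,\qquad
\beta(t)\doteq\sum_j e_jh_{2,j}(\mu(t))',\qquad
a(t)\doteq\sum_j\Gamma_j(\mu(t))e_je_j',
\]
and let $\sigma(t)$ be the nonnegative definite square root of $a(t)$. The function
$\eta$ takes values in $\VV$, and the three matrices have range in $\VV$. We regard
$\beta(t)$ and $a(t)$ as linear maps of $\VV$. The next lemma records what we need
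about these coefficients. Part (b) is required only because $h_{1,j}$ and $h_{2,j}$
are not assumed to be continuous.

\begin{lemma}\label{lem:coef}
Suppose Conditions \ref{con:drift} and \ref{con:nondeg} hold.
\begin{enumerate}
\item[(a)] There is a $c>0$ such that $x'a(t)x\ge c|x|^2$ for all $x\in\VV$ and
$t\in[0,T]$.
\item[(b)] The map $(t,x,u)\mapsto\eta(t,u)+\beta(t)x$ is continuous on
$[0,T]\times\VV\times\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x'a(t)x\ge\sum_j\inf_s\Gamma_j(\mu(s))\,(e_j\cdot x)^2$, and this
quadratic form is positive definite on $\VV$ by Condition \ref{con:nondeg}.

(b) Fix $j$, $u$, $\xi\in\cls$ and $y\in\cls-\xi$. Choose $r_N\in\cls_N$ within $d/N$
of the point $\xi+y/\sqrt N\in\cls$. If $\xi_N\in\cls$ and $\sqrt N|\xi_N-\xi|\to0$,
then $\sqrt N(r_N-\xi_N)$ and $\sqrt N(r_N-\xi)$ both tend to $y$. By Condition
\ref{con:drift} and the Lipschitz property of $\Gamma_j$,
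\begin{align*}
H_j(y,\xi_N,u)-H_j(y,\xi,u)
&=\delta_j^N(r_N,\xi_N,u)-\delta_j^N(r_N,\xi,u)+o(1)\\
&=\sqrt N\big(\Gamma_j(\xi)-\Gamma_j(\xi_N)\big)+o(1)\to0 .
\end{align*}
Every sequence tending to $\xi$ has a subsequence that converges this fast, so
$H_j(y,\cdot,u)$ is continuous at $\xi$. This extends to all $y\in\VV$, since $H_j$ is
affine in $y$ and $\VV$ is the affine hull of $\cls-\xi$. As $H_j$ is uniformly
Lipschitz in $(y,u)$, it is jointly continuous on $\VV\times\cls\times\Lambda$.
Finally, $\eta(t,u)+\beta(t)x=\sum_jH_j(x,\mu(t),u)e_j$.
\end{proof}

An admissible control for the limit problem is a progressively measurable
$\Lambda$-valued process $U$ on any filtered probability space carrying a
$d$-dimensional Brownian motion $W$ for that filtration. We denote the class of these
controls by $\cla$. Given $v_0\in\VV$, the state is the $\VV$-valued solution of
\begin{equation}\label{eq:sde}
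dV(t)=\big(\eta(t,U(t))+\beta(t)V(t)\big)\,dt+\sigma(t)\,dW(t),\qquad V(0)=v_0,
\end{equation}
and we set
\[
J(U,v_0)\doteq\E\int_0^T\big(k_1(V(t))+k_2(U(t))\big)\,dt,\qquad
R(v_0)\doteq\inf_{U\in\cla}J(U,v_0).
\]

\subsection{Main Result}
A Borel map $g:[0,T]\times\RR^d\to\Lambda$ determines feedback controls
$U_g^N\in\cla_N$ and $U_g\in\cla$, for which $U_g^N(t)=g(t,V_N(t))$ and
$U_g(t)=g(t,V(t))$. Their construction is recalled in Section \ref{sec:feed}. The
following is the main theorem of \cite{BF}.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{con:growth}, \ref{con:drift} and \ref{con:nondeg}, and suppose
that $v_N\to v_0$. Then:
\begin{enumerate}
\item[(i)] $R_N(v_N)\to R(v_0)$.
\item[(ii)] For each $\eps>0$ some continuous $g_\eps:[0,T]\times\RR^d\to\Lambda$
satisfies $J(U_{g_\eps},v_0)\le R(v_0)+\eps$.
\item[(iii)] $J_N(U_g^N,v_N)\to J(U_g,v_0)$ for every continuous
$g:[0,T]\times\RR^d\to\Lambda$. In particular,
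\[
R(v_0)=\lim_{N\to\infty}R_N(v_N)\le\lim_{N\to\infty}J_N(U^N_{g_\eps},v_N)
\le R(v_0)+\eps .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:feed} gives the convergence in (iii). Theorem \ref{thm:opt} gives
(ii) and the bound $\liminf_NR_N(v_N)\ge R(v_0)$. Hence for every $\eps>0$
\[
R(v_0)\le\liminf_NR_N(v_N)\le\limsup_NR_N(v_N)\le\lim_NJ_N(U^N_{g_\eps},v_N)
=J(U_{g_\eps},v_0)\le R(v_0)+\eps,
\]
which proves (i) and the rest of (iii).
\end{proof}

From now on the hypotheses of Theorem \ref{thm:main} are in force. We treat the
diffusion as the system with index $N=\infty$, so that
$(V_\infty,v_\infty,\cla_\infty,J_\infty)=(V,v_0,\cla,J)$.

\section{Generator Estimates}\label{sec:gen}

In this section one Taylor expansion yields both a moment bound and a comparison of
the generators. For $\phi\in C^{1,2}([0,T]\times\VV)$ and $u\in\Lambda$ define
\[
\cll\phi\doteq\partial_t\phi+\beta(t)x\cdot\nabla\phi+\tfrac12\Tr\big(a(t)D^2\phi\big),
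\qquad
\cll_\infty^u\phi\doteq\cll\phi+\eta(t,u)\cdot\nabla\phi .
\]
For finite $N$, at the points $(t,x)$ where $r\doteq\mu(t)+x/\sqrt N$ lies in $\cls_N$,
define
\[
\cll_N^u\phi\doteq\partial_t\phi-\sqrt N\,\dot\mu(t)\cdot\nabla\phi
+\sum_j\Gamma_j^N(r,u)\big[\phi(t,x+e_j/\sqrt N)-\phi(t,x)\big].
\]
All statements about $\cll_N^u\phi$ refer to these points. For $N\le\infty$ and
$U\in\cla_N$, Dynkin's formula says that
\begin{equation}\label{eq:dynkin}
\phi(t,V_N(t))-\int_0^t\cll_N^{U(s)}\phi(s,V_N(s))\,ds
\end{equation}
is a local martingale, and a martingale if $\nabla\phi$ is bounded. For $N=\infty$ this
is It\^o's formula. For finite $N$ it follows by summing over the jumps in
\eqref{eq:state}. Jumps with labels $j\ne j'$ never coincide, since the number of
coincidences has compensator $\langle M_j,M_{j'}\rangle=0$.

Write $\delta_j=\delta_j^N(r,\mu(t),u)$ and $H_j=H_j(x,\mu(t),u)$. By \eqref{eq:ode}
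and Taylor's theorem there are points $z_j\in\VV$ with $|z_j-x|\le|e_j|/\sqrt N$ such
that
\begin{equation}\label{eq:taylor}
\begin{aligned}
\cll_N^u\phi&=\partial_t\phi+\sum_j\delta_j\,e_j\cdot\nabla\phi
+\frac12\sum_j\Big(\Gamma_j(\mu(t))+\frac{\delta_j}{\sqrt N}\Big)
e_j'D^2\phi(t,z_j)e_j,\\
\cll_\infty^u\phi&=\partial_t\phi+\sum_jH_j\,e_j\cdot\nabla\phi
+\frac12\sum_j\Gamma_j(\mu(t))\,e_j'D^2\phi(t,x)e_j .
\end{aligned}
\end{equation}
Conditions \ref{con:growth} and \ref{con:drift}, and the bound $|x|\le2\sqrt N$ for
finite $N$, give
\begin{equation}\label{eq:bounds}
|\delta_j|\le\kappa(1+|x|),\qquad |H_j|\le\kappa(1+|x|),\qquad
|\delta_j|/\sqrt N\le\kappa .
\end{equation}
Fix an integer $m>p/2$ and let $\rho(x)\doteq(1+|x|^2)^m$. Note that
$\rho(x+y)\le2^m\rho(x)\rho(y)$.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item[(a)] $\E\rho(V_N(t))\le\kappa$ for all $N\le\infty$, $U\in\cla_N$ and
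$t\in[0,T]$.
\item[(b)] If $\phi\in C^{1,2}$ has bounded spatial derivatives of orders one, two and
three, then there are numbers $\eps_N\to0$ such that
$|\cll_N^u\phi-\cll_\infty^u\phi|\le\eps_N\,\rho(x)$ for all $t,x,u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $(1+|x|)|\nabla\rho(x)|\le\kappa\rho(x)$ and
$|D^2\rho(z_j)|\le\kappa\rho(x)$, \eqref{eq:taylor} and \eqref{eq:bounds} give
$\cll_N^u\rho\le\kappa\rho$ for all $N\le\infty$. With this $\kappa$, the process
$e^{-\kappa t}\rho(V_N(t))$ is a nonnegative local supermartingale by
\eqref{eq:dynkin}. Thus $\E\rho(V_N(t))\le e^{\kappa T}\rho(v_N)$, and the $v_N$ are
bounded.

(b) Subtracting the two lines of \eqref{eq:taylor},
\[
|\cll_N^u\phi-\cll_\infty^u\phi|
\le\kappa\Big(\max_j|\delta_j-H_j|+\frac{1+|x|}{\sqrt N}\Big).
\]
If $|x|\le L$ then $|\delta_j-H_j|\le\omega_N(L)$. If $|x|>L$ then
$|\delta_j-H_j|\le\kappa(1+|x|)\le\kappa\rho(x)/L$. So the right side is at most
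$\kappa\big(\omega_N(L)+L^{-1}+N^{-1/2}\big)\rho(x)$, with $\kappa$ independent of $L$.
Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Representation of the Cost}\label{sec:rep}

We now prove \eqref{eq:idea} and its prelimit version. Let $\cle$ be the space of
continuous functions $f$ on $[0,T]\times\VV$ such that $f/\rho\to0$ as $|x|\to\infty$,
uniformly in $t$. It is a Banach space under each of the equivalent norms
\[
\|f\|_\lambda\doteq\sup_{t,x}e^{-\lambda(T-t)}\frac{|f(t,x)|}{\rho(x)},\qquad\lambda>0 .
\]
We use the same notation for $\VV$-valued functions. The space $\cle$ contains $k_1$
and all bounded continuous functions. The set $\cld$ of smooth functions on
$[0,T]\times\VV$ with compact support is dense in $\cle$.

Let $\Phi(s,t)$ be the linear map of $\VV$ that solves
$\partial_s\Phi(s,t)=\beta(s)\Phi(s,t)$, $\Phi(t,t)=I$, and for $t\le s$ put
\[
\Sigma(s,t)\doteq\int_t^s\Phi(s,\tau)a(\tau)\Phi(s,\tau)'\,d\tau .
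\]
The maps $\Phi$, $\Phi^{-1}$ and $\Sigma$ are bounded, and Lemma \ref{lem:coef}(a) gives
$|\Sigma(s,t)^{-1/2}|\le\kappa(s-t)^{-1/2}$. With $Z$ a standard Gaussian vector in
$\VV$, define for $f\in\cld$
\[
Gf(t,x)\doteq\int_t^T\E f\big(s,\Phi(s,t)x+\Sigma(s,t)^{1/2}Z\big)\,ds .
\]

\begin{lemma}\label{lem:green}
Let $f\in\cld$. Then $Gf\in C^{1,2}$, the function $Gf$ and all its spatial derivatives
are bounded and continuous, $Gf(T,\cdot)=0$, and $\cll Gf=-f$. Moreover, for a constant
$C_2$ independent of $f$ and $\lambda$,
\begin{equation}\label{eq:smooth}
\|Gf\|_\lambda+\|\nabla Gf\|_\lambda\le C_2\,\lambda^{-1/2}\|f\|_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
We omit the arguments $(s,t)$ of $\Phi$ and $\Sigma$. By Fourier inversion
$f(s,x)=\int_\VV\hat f(s,\theta)e^{i\theta\cdot x}d\theta$, where $\hat f$ is continuous
and decreases rapidly in $\theta$, uniformly in $s$. Hence
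\[
Gf(t,x)=\int_t^T\!\!\int_\VV\hat f(s,\theta)\,\psi_{s,\theta}(t,x)\,d\theta\,ds,\qquad
\psi_{s,\theta}(t,x)\doteq\exp\big(i\theta\cdot\Phi x-\tfrac12\theta'\Sigma\theta\big).
\]
From $\partial_t\Phi=-\Phi\beta(t)$ and $\partial_t\Sigma=-\Phi a(t)\Phi'$ we get
$\cll\psi_{s,\theta}=0$. Also $|\psi_{s,\theta}|\le1$ and
$\psi_{t,\theta}(t,x)=e^{i\theta\cdot x}$. Differentiation under the integral sign now
gives all the assertions except \eqref{eq:smooth}.

Let $X=\Phi x+\Sigma^{1/2}Z$. Gaussian integration by parts gives
\[
\nabla_x\E f(s,X)=\Phi'\,\Sigma^{-1/2}\,\E[Zf(s,X)] .
\]
Since $|f(s,X)|\le\kappa\|f\|_\lambda e^{\lambda(T-s)}\rho(x)\rho(Z)$ and
$1\le\sqrt T(s-t)^{-1/2}$,
\[
|Gf(t,x)|+|\nabla Gf(t,x)|
\le\kappa\|f\|_\lambda\,\rho(x)\int_t^T\frac{e^{\lambda(T-s)}}{\sqrt{s-t}}\,ds
\le\kappa\|f\|_\lambda\,\rho(x)\,e^{\lambda(T-t)}\sqrt{\pi/\lambda},
\]
where $\kappa$ does not depend on $f$ or $\lambda$.
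\end{proof}

By Lemma \ref{lem:green}, $G$ and $K\doteq\nabla G$ extend from $\cld$ to bounded linear
operators on $\cle$, with values in $\cle$ and its $\VV$-valued version. The extensions
still satisfy \eqref{eq:smooth}. For $f\in\cle$ define the continuous function
\[
D_f(t,x,u)\doteq k_1(x)+k_2(u)+\eta(t,u)\cdot Kf(t,x)-f(t,x).
\]

\begin{theorem}\label{thm:rep}
Let $f\in\cle$. For $N\le\infty$ and $U\in\cla_N$,
\begin{equation}\label{eq:rep}
J_N(U,v_N)=Gf(0,v_N)+\E\int_0^TD_f(t,V_N(t),U(t))\,dt+\clr_N(f,U),
\end{equation}
where $\clr_\infty(f,U)=0$ and $\sup_{U\in\cla_N}|\clr_N(f,U)|\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
All terms are finite by Lemma \ref{lem:gen}(a), and \eqref{eq:rep} holds with
\[
\clr_N(f,U)\doteq\E\int_0^T\big[f(t,V_N(t))-\eta(t,U(t))\cdot Kf(t,V_N(t))\big]dt
-Gf(0,v_N).
\]
This is linear in $f$. By Lemma \ref{lem:gen}(a) and \eqref{eq:smooth}, for fixed
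$\lambda$ we have $|\clr_N(f,U)|\le\kappa\|f\|_\lambda$, uniformly in $N\le\infty$, $U$
and $f$. It therefore suffices to consider $f$ in the dense set $\cld$.

For such $f$ let $\phi=Gf$. Lemma \ref{lem:green} gives
$f-\eta(t,u)\cdot Kf=-\cll_\infty^u\phi$. Since $\phi(T,\cdot)=0$, \eqref{eq:dynkin}
gives $-\phi(0,v_N)=\E\int_0^T\cll_N^{U(t)}\phi(t,V_N(t))\,dt$. Thus
\[
\clr_N(f,U)=\E\int_0^T\big(\cll_N^{U(t)}\phi-\cll_\infty^{U(t)}\phi\big)(t,V_N(t))\,dt .
\]
This is zero for $N=\infty$. For finite $N$ its modulus is at most $\kappa\eps_N$, by
Lemma \ref{lem:gen}.
\end{proof}

We will apply Theorem \ref{thm:rep} to the following functions.

\begin{proposition}\label{prop:fix}
\begin{enumerate}
\item[(a)] For each continuous $g:[0,T]\times\RR^d\to\Lambda$ there is an $f_g\in\cle$
such that $D_{f_g}(t,x,g(t,x))=0$ on $[0,T]\times\VV$.
\item[(b)] There is an $f_*\in\cle$ such that $\min_{u\in\Lambda}D_{f_*}(t,x,u)=0$ on
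$[0,T]\times\VV$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we must solve $f(t,x)=\clh(t,x,Kf(t,x))$, where $\clh(t,x,q)$ is,
respectively,
\[
k_1(x)+k_2(g(t,x))+\eta(t,g(t,x))\cdot q
\qquad\text{or}\qquad
k_1(x)+\min_{u\in\Lambda}\{k_2(u)+\eta(t,u)\cdot q\}.
\]
Both functions are continuous, are Lipschitz in $q$ with constant
$C_3\doteq\max_{[0,T]\times\Lambda}|\eta|$, and satisfy $\clh(\cdot,\cdot,0)\in\cle$.
Hence $f\mapsto\clh(\cdot,\cdot,Kf)$ maps $\cle$ into itself. By \eqref{eq:smooth} its
Lipschitz constant for $\|\cdot\|_\lambda$ is at most $C_2C_3\lambda^{-1/2}$. For large
$\lambda$ it is a contraction, and so it has a fixed point.
\end{proof}

\section{Feedback Controls}\label{sec:feed}

In this section we recall the standard construction of $U_g^N$ and $U_g$ for a Borel
map $g$, and then prove that their costs converge when $g$ is continuous.

In the $N$-th system the rates $\Gamma_j^N\big(r,g(t,\sqrt N(r-\mu(t)))\big)$ are
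bounded Borel functions of $(t,r)$. Equation \eqref{eq:state} with these rates is solved
from one jump to the next. This is the random time change construction of a finite
state Markov chain (see \cite[Chapter 6]{EK}), and it defines $U_g^N\in\cla_N$.

For the diffusion, let $V$ solve \eqref{eq:sde} with the term $\eta$ deleted. By Lemma
\ref{lem:coef}(a) we can write $\eta(t,g(t,V(t)))=\sigma(t)b(t)$, where $b$ is a bounded
progressively measurable process. By Girsanov's theorem, $W-\int_0^\cdot b(s)\,ds$ is a
Brownian motion under an equivalent probability measure. Under that measure $V$ is the
state process of the control $U_g\doteq g(\cdot,V(\cdot))\in\cla$. Everything below
applies to any weak solution of the closed loop equation, so uniqueness in law is not
needed.

\begin{theorem}\label{thm:feed}
If $g:[0,T]\times\RR^d\to\Lambda$ is continuous, then $J_N(U_g^N,v_N)\to J(U_g,v_0)$.
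\end{theorem}

\begin{proof}
Take $f=f_g$ in \eqref{eq:rep}. The integral vanishes for $U_g^N$ and for $U_g$. Since
$Gf_g$ is continuous,
\[
J_N(U_g^N,v_N)=Gf_g(0,v_N)+o(1)\to Gf_g(0,v_0)=J(U_g,v_0).\qedhere
\]
\end{proof}

\section{Lower Bound and Near Optimal Continuous Feedback Control}\label{sec:opt}

The second choice of $f$ gives the remaining statements needed for Theorem
\ref{thm:main}.

\begin{theorem}\label{thm:opt}
We have $\liminf_NR_N(v_N)\ge R(v_0)=Gf_*(0,v_0)$. For each $\eps>0$ there is a
continuous $g_\eps:[0,T]\times\RR^d\to\Lambda$ with $J(U_{g_\eps},v_0)\le R(v_0)+\eps$.
\end{theorem}

\begin{proof}
Let $w\doteq Gf_*(0,v_0)$. Take $f=f_*$ in \eqref{eq:rep}, and then the infimum over
$U$. Since $D_{f_*}\ge0$ and the error is uniform in $U$,
\begin{equation}\label{eq:lower}
R(v_0)\ge w,\qquad\liminf_{N\to\infty}R_N(v_N)\ge w .
\end{equation}

Choose $\gamma>0$ with $\gamma\max_{u\in\Lambda}|u|^2\le\eps/T$. Since $k_2$ is convex
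and $\eta$ is linear in $u$, the function
\[
u\mapsto D_{f_*}(t,x,u)+\gamma|u|^2
\]
is strictly convex. It therefore has a unique minimizer $g_\eps(t,x)$ in $\Lambda$. If
$(t_n,x_n)\to(t,x)$, then every limit point of $g_\eps(t_n,x_n)$ is a minimizer at
$(t,x)$. As $\Lambda$ is compact, $g_\eps$ is continuous on $[0,T]\times\VV$. Extend it
to $[0,T]\times\RR^d$ by composing with the orthogonal projection onto $\VV$.

Comparing $g_\eps(t,x)$ with a point $u$ at which $D_{f_*}(t,x,u)=0$ shows that
$D_{f_*}(t,x,g_\eps(t,x))\le\eps/T$. By \eqref{eq:rep} with $N=\infty$,
\[
R(v_0)\le J(U_{g_\eps},v_0)\le w+\eps .
\]
Since $\eps$ is arbitrary, this and \eqref{eq:lower} give $R(v_0)=w$, and the theorem
follows.
\end{proof}

\begin{remark}
The proof gives slightly more than Theorem \ref{thm:main}. The map $g_\eps$ does not
depend on $v_0$. If $k_2$ is strictly convex we may take $\gamma=0$, and then (ii) and
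(iii) hold with $\eps=0$. Also, by \eqref{eq:rep}, controls $U^N\in\cla_N$ satisfy
$J_N(U^N,v_N)\to R(v_0)$ if and only if $\E\int_0^TD_{f_*}(t,V_N(t),U^N(t))\,dt\to0$.
On the other hand, \cite{BF} proves along the way that $V_N$ converges weakly in path
space under a continuous feedback. That statement is not part of Theorem
\ref{thm:main}, and we neither use nor reprove it.
\end{remark}

\end{document}
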